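# The time-periodic Burgers operator is a diffeomorphism: a proof from one estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes and Verdier proved that the time-periodic Burgers operator $u\mapsto u_t-\mu u_{xx}+uu_x$, with Dirichlet boundary conditions, is a diffeomorphism from $H_0^{(1/2,1)}$ onto its dual. We give a short, self-contained proof of the full theorem. One elementary a priori estimate yields uniqueness, existence and smooth dependence. It also gives explicit bounds for the inverse.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, $I=(0,1)$ and $Q=\mathbb T\times I$, and fix $\mu>0$. Write $\|\cdot\|_p$ for the norm of $L^p(Q)$. We work in the real Hilbert space
$$
H=H^{1/2}(\mathbb T;L^2(I))\cap L^2(\mathbb T;H^1_0(I))
$$
and its dual $H^*$. These are the spaces $H_0^{(1/2,1)}$ and $H^{(-1/2,-1)}$ of [1].

Let $u_{kn}$ be the coefficients of $u$ in the orthonormal basis
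$$
e_{kn}=\sqrt2\,e^{2\pi ikt}\sin(\pi nx),\qquad k\in\mathbb Z,\ n\ge1,
$$
and put $\omega_{kn}=|k|+n^2$. With the pairing $\langle f,v\rangle=\sum f_{kn}\overline{v_{kn}}$, the norms are, up to equivalence,
$$
\|u\|_H^2=\sum\omega_{kn}|u_{kn}|^2,\qquad \|f\|_{H^*}^2=\sum\omega_{kn}^{-1}|f_{kn}|^2 .
$$
The heat operator $L=\partial_t-\mu\partial_x^2:H\to H^*$ is given by
$$
(Lu)_{kn}=(2\pi ik+\mu\pi^2n^2)\,u_{kn}.
$$
By Parseval's identity, this is the operator defined in [1] by the form $(D^{1/2}u,D^{1/2}_*v)+\mu(u_x,v_x)$. The bounded map $F\mapsto F_x$ from $L^2(Q)$ to $H^*$ is defined by $\langle F_x,v\rangle=-\int_QFv_x$. Since $H\subset L^4(Q)$ (Lemma 1 below), we can define the Burgers operator
$$
T:H\to H^*,\qquad T(u)=Lu+\tfrac12(u^2)_x .
$$

**Theorem** (Fontes–Verdier [1, Theorem 1]). *The map $T:H\to H^*$ is a smooth bijection with smooth inverse.*

As in [1], other periods, interval lengths and nonzero viscosities reduce to this case by scaling and time reversal.

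### Previous results

Jauslin, Kreiss and Moser [3] proved existence and uniqueness for smooth forcing that is periodic in space and time.

The only proof of the full Theorem that I know of is the original one [1]. It has two main parts.

- **Existence.** An a priori bound is derived from an anisotropic Gagliardo–Nirenberg inequality, a test with the Hilbert transform of the solution, and a splitting of the forcing into a small part and a more regular part. The Leray–Schauder degree then gives a solution.
- **Uniqueness.** A Cole–Hopf transformation leads, through three solution sets, to a periodic Neumann eigenvalue problem. A positivity lemma shows that the eigenvalue is zero. A regularity estimate and the a priori bound then show that the positive eigenfunctions are constant.

Fontes and Verdier later simplified the a priori bound [2], but only for forcing in $L^2(\mathbb T;H^{-1}(I))$. For uniqueness they refer back to [1]. Kalita and Zgliczyński [4] used pullback attractors and the maximum principle to obtain a unique $H^1$-bounded eternal solution, which attracts all others. Their forcing need not be periodic, but must lie in $L^\infty(\mathbb R;L^2(I))$. Neither result covers all of $H^*$.

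### What is new

We replace both parts of the original proof by a single estimate, Proposition 3. It bounds all periodic solutions of
$$
w_t-\mu w_{xx}+(\theta w^2+mw+g)_x=0
$$
in terms of $m$ and $g$, and is proved by testing with $\arctan w$ and with $w$.

With $\theta=0$ and $g=0$, it says that the kernel of $T'(m)$ is a bounded linear subspace, hence zero. This gives uniqueness and local invertibility. With $\theta=\frac12$, it shows that the range of $T$ is closed, which gives existence.

None of the tools in the two items above is needed, and no result of [1] or [2] is assumed. Besides elementary inequalities, including Gronwall's, we use three textbook facts.

- *Hausdorff–Young.* On a torus, $\|v\|_{L^4}\le C\|\hat v\|_{\ell^{4/3}}$.
- *Fredholm alternative.* An injective operator that is the sum of an isomorphism and a compact operator is an isomorphism.
- *Inverse function theorem.* A smooth map between Banach spaces is a diffeomorphism near any point where its derivative is an isomorphism.

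Several ideas are borrowed. Logarithmic estimates like Step 1 of Proposition 3 are well known for noncoercive elliptic problems and parabolic initial value problems; see Gilbarg–Trudinger [5, Chapters 8 and 10], Droniou [6] and Boccardo–Orsina–Porretta [7]. Here such an estimate supplies what a periodic problem lacks: a time at which Gronwall's inequality can be started. Subtracting the solution of the linear equation is a standard way to handle rough forcing, as in [8]. The midpoint identity (6), and the use of the Fredholm alternative with the inverse function theorem, are as in [1].

## 2. Two standard lemmas

**Lemma 1.** *The operator $L:H\to H^*$ is an isomorphism, and $H$ embeds compactly in $L^4(Q)$.*

*Proof.* The first claim holds because $|2\pi ik+\mu\pi^2n^2|$ lies between two fixed positive multiples of $\omega_{kn}$.

For the second, note that
$$
\sum_{k,n}\omega_{kn}^{-2}\le\sum_{n\ge1}(n^{-4}+2n^{-2})<\infty .
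$$
Let $J$ be any set of indices. The Hausdorff–Young inequality, applied to the odd extension in $x$, and Hölder's inequality give
$$
\Big\|\sum_Ju_{kn}e_{kn}\Big\|_4\le C\Big(\sum_J|u_{kn}|^{4/3}\Big)^{3/4}\le C\Big(\sum_J\omega_{kn}^{-2}\Big)^{1/4}\|u\|_H .
$$
Taking all indices shows that the embedding is bounded. Taking $J=\{\omega_{kn}>N\}$ with $N\to\infty$ shows that it is a norm limit of finite-rank operators. ∎

**Lemma 2** (chain rule). *Let $w\in L^2(\mathbb T;H_0^1(I))$ and $G\in L^2(Q)$ satisfy $w_t=G_x$ in distributions. Let $\beta\in C^2(\mathbb R)$, with $\beta'(0)=0$ and $\beta''$ bounded. Then $\int_I\beta(w)\,dx$ agrees almost everywhere with an absolutely continuous function on $\mathbb T$, and*
$$
\frac{d}{dt}\int_I\beta(w)\,dx=-\int_I\beta''(w)\,w_x\,G\,dx .
$$

*Proof.* Let $w^\varepsilon$ and $G^\varepsilon$ be mollifications in $t$. The formula holds for them: multiply $w^\varepsilon_t=G^\varepsilon_x$ by $\beta'(w^\varepsilon(t))\in H^1_0(I)$ and integrate by parts.

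As $\varepsilon\to0$, the functions $w^\varepsilon,w^\varepsilon_x,G^\varepsilon$ converge to $w,w_x,G$ in $L^2(Q)$, and $w^\varepsilon\to w$ almost everywhere along a subsequence. Since $|\beta'(s)|\le C|s|$, and $\beta''$ is bounded and continuous, along this subsequence
$$
\beta(w^\varepsilon)\to\beta(w),\qquad \beta''(w^\varepsilon)w^\varepsilon_xG^\varepsilon\to\beta''(w)w_xG\qquad\text{in }L^1(Q).
$$
So the formula holds in distributions on $\mathbb T$, and its right side is integrable. ∎

We will also use the following consequence of the Cauchy–Schwarz inequality:
$$
\sup_Iv^2\le\int_Iv_x^2\,dx\qquad\text{for }v\in H_0^1(I). \tag{1}
$$

## 3. The estimate

**Proposition 3.** *Suppose that $w,m\in H$, $g\in L^2(Q)$ and $\theta\in\mathbb R$ satisfy*
$$
Lw+(\theta w^2+mw+g)_x=0. \tag{2}
$$
*Put $B=\|m_x\|_2^2+\|g\|_2^2$. Then*
$$
\|w\|_4^2\le\frac{\sqrt B}{\mu}\,e^{B/\mu}\cosh^2\frac{\sqrt B}{\mu}.
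$$

*Proof.* Put
$$
F=mw+g,\qquad b(t)=\int_I(m_x^2+g^2)\,dx,\qquad y(t)=1+\int_Iw^2\,dx,
$$
so that $\int_{\mathbb T}b=B$. Equation (2) says that $w_t=G_x$ with $G=\mu w_x-\theta w^2-F$, and $G\in L^2(Q)$ by Lemma 1. So Lemma 2 applies. In particular, we may take $y$ absolutely continuous on $\mathbb T$.

Let $\beta$ be as in Lemma 2, and convex. The term containing $\theta$ drops out of the chain rule. Indeed, $\beta''(w)w^2w_x$ is the $x$-derivative of $\int_0^w\beta''(s)s^2\,ds$, which vanishes at $x=0$ and $x=1$. Multiplying the chain rule by $2\mu$ and using $2\mu w_xF\le\mu^2w_x^2+F^2$, we obtain
$$
2\mu\frac d{dt}\int_I\beta(w)\,dx+\mu^2\int_I\beta''(w)\,w_x^2\,dx\le\int_I\beta''(w)\,F^2\,dx . \tag{3}
$$

*Step 1: a bound at one time.* Take $\beta'(s)=\arctan s$, so that $\beta''(s)=1/(1+s^2)$. Since $F^2\le(m^2+g^2)(1+w^2)$, the right side of (3) is at most $b(t)$, by (1). Integrate over $\mathbb T$. The time derivative disappears by periodicity, and (1) with $v=\operatorname{arsinh}w(t)$ gives
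$$
\int_{\mathbb T}\sup_I(\operatorname{arsinh}w)^2\,dt\le\int_Q\frac{w_x^2}{1+w^2}\le\frac B{\mu^2}.
$$
Hence $\sup_I|w(t)|\le\sinh(\sqrt B/\mu)$ on a set of times of positive measure. In particular, for some $t_0$,
$$
y(t_0)\le\cosh^2(\sqrt B/\mu). \tag{4}
$$

*Step 2: a bound at all times.* Take $\beta(s)=s^2/2$. By (1) and Cauchy–Schwarz,
$$
\int_IF^2\,dx\le\Big(\|m_x\|_{L^2(I)}\|w\|_{L^2(I)}+\|g\|_{L^2(I)}\Big)^2\le b\,y .
$$
So (3) gives
$$
\mu y'+\mu^2\int_Iw_x^2\,dx\le b\,y. \tag{5}
$$
By (4) and Gronwall's inequality on $[t_0,t_0+1]$,
$$
y\le Y:=e^{B/\mu}\cosh^2(\sqrt B/\mu)\qquad\text{on }\mathbb T .
$$
Integrating (5) over $\mathbb T$ now gives $\mu^2\|w_x\|_2^2\le BY$. Finally, by (1),
$$
\|w\|_4^4\le\int_{\mathbb T}y\,\sup_Iw^2\,dt\le Y\|w_x\|_2^2\le\frac{BY^2}{\mu^2}.\qquad∎
$$

## 4. Proof of the Theorem

By Lemma 1, $T$ is a continuous quadratic polynomial. It is therefore smooth, with $T'(m)w=Lw+(mw)_x$, and
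$$
T(u)-T(v)=T'\Big(\frac{u+v}2\Big)(u-v). \tag{6}
$$

**$T$ is a diffeomorphism onto an open set.** Fix $m\in H$. By Proposition 3 with $\theta=0$ and $g=0$, the kernel of $T'(m)$ is bounded in $L^4(Q)$. Being a linear subspace, it is $\{0\}$. Since $m$ is arbitrary, (6) shows that $T$ is injective.

The map $w\mapsto(mw)_x$ is bounded from $L^4(Q)$ to $H^*$, hence compact from $H$ to $H^*$. By the Fredholm alternative, $T'(m)$ is an isomorphism. By the inverse function theorem, $T(H)$ is open and $T^{-1}$ is smooth on it.

**The range of $T$ is closed.** Suppose that $f_j=T(u_j)\to f$ in $H^*$. Put $z_j=L^{-1}f_j$ and $w_j=u_j-z_j$. Then
$$
Lw_j+\big(\tfrac12w_j^2+z_jw_j+\tfrac12z_j^2\big)_x=0. \tag{7}
$$
The sequence $z_j$ is bounded in $H$, hence in $L^4(Q)$. Proposition 3, with $\theta=\frac12$, $m=z_j$ and $g=\frac12z_j^2$, shows that $w_j$ is bounded in $L^4(Q)$. Therefore so is $u_j$. The identity
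$$
u_j=L^{-1}\big(f_j-\tfrac12(u_j^2)_x\big) \tag{8}
$$
then shows that $u_j$ is bounded in $H$. By Lemma 1, a subsequence converges in $L^4(Q)$. By (8), it converges in $H$, and its limit $u$ satisfies $T(u)=f$.

Thus $T(H)$ is nonempty, open and closed in the connected space $H^*$. Hence $T(H)=H^*$, and the Theorem is proved. ∎

## 5. A by-product: bounds for the inverse

The a priori bound in [1] depends on a splitting of the forcing $f$, and not only on its norm. Proposition 3 gives bounds in terms of norms alone. Below, $C$ depends only on $\mu$ and may change from line to line.

**Corollary.** *For all $f\in H^*$ and $m\in H$,*
$$
\|T^{-1}(f)\|_H\le C\|f\|_{H^*}\,e^{C\|f\|_{H^*}^2},\qquad \|T'(m)^{-1}\|_{H^*\to H}\le Ce^{C\|m\|_H^2}.
$$
*Consequently, $T^{-1}$ is Lipschitz on every bounded subset of $H^*$.*

*Proof.* If $w$ solves (2) and $\lambda>0$, then $\lambda w$ solves (2) with data $(\theta/\lambda,\,m,\,\lambda g)$. The bound in Proposition 3 does not depend on $\theta$. So $\lambda\|w\|_4\le Ce^{C\|m\|_H^2}$ whenever $\lambda\|g\|_2\le1$, that is,
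$$
\|w\|_4\le Ce^{C\|m\|_H^2}\|g\|_2 . \tag{9}
$$

Let $T(u)=f$ and $r=\|f\|_{H^*}$. Decompose $u$ as in (7). Then (9) gives $\|u\|_4\le Cr+Cr^2e^{Cr^2}$, while (8) gives $\|u\|_H\le C(r+\|u\|_4^2)$. This proves the first bound.

Let $T'(m)v=h$ and $z=L^{-1}h$. Then $v-z$ solves (2) with $\theta=0$ and $g=mz$. Hence (9) gives $\|v\|_4\le Ce^{C\|m\|_H^2}\|h\|_{H^*}$. The second bound follows from $v=L^{-1}(h-(mv)_x)$.

The Lipschitz property follows from the two bounds and (6). ∎

## References

1. M. Fontes and O. Verdier, *Time-periodic solutions of the Burgers equation*, J. Math. Fluid Mech. **11** (2009), 303–323; arXiv:1205.0780.
2. M. Fontes and O. Verdier, *Simplified a priori estimate for the time periodic Burgers' equation*, Proc. Estonian Acad. Sci. **59** (2010), 34–41; arXiv:1205.0783.
3. H. R. Jauslin, H. O. Kreiss and J. Moser, *On the forced Burgers equation with periodic boundary conditions*, Proc. Sympos. Pure Math. **65**, Amer. Math. Soc., 1999, 133–153.
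4. P. Kalita and P. Zgliczyński, *On non-autonomously forced Burgers equation with periodic and Dirichlet boundary conditions*, arXiv:1805.09666.
5. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
6. J. Droniou, *Non-coercive linear elliptic problems*, Potential Anal. **17** (2002), 181–203.
7. L. Boccardo, L. Orsina and A. Porretta, *Some noncoercive parabolic equations with lower order terms in divergence form*, J. Evol. Equ. **3** (2003), 407–418.
8. G. Da Prato, A. Debussche and R. Temam, *Stochastic Burgers' equation*, NoDEA Nonlinear Differential Equations Appl. **1** (1994), 389–402.
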